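\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations}{Notation}
\newtheorem*{example}{Example}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Circular-shift Linear Network Coding at Every Block Length: Optimal Rates and Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
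\maketitle

\begin{abstract}
Tang, Sun, Li, Yang and Long proved that, for a prime $L$ with primitive root $2$, a scalar linear solution of a general network over $\GF(2^{L-1})$ induces an $(L-1,L)$ circular-shift linear solution of degree $(L-1)/2$. We determine all parameters for which a theorem of this kind holds. Every network solvable over $\GF(2^m)$ has an $(L',L)$ circular-shift linear solution of degree $\delta$ if and only if $\GF(2^m)$ can be represented by polynomials with at most $\delta$ terms modulo a divisor of $x^L-1$ of degree at least $L'$. The converse allows arbitrary source and decoding matrices. It gives the optimal guaranteed rate for every $L$ and $m$, and shows that the degree $(L-1)/2$ cannot be lowered. For an individual network, we determine the least redundancy at every block length, even or odd, up to constants that depend only on the network. In particular, the rate can approach $1$ along some block lengths, along all block lengths, or with bounded degree, exactly when the network is scalar linearly solvable over some $\GF(2^m)$, over $\GF(2)((y))$, or over $\GF(2)(y)$, respectively. In each case a bounded number of redundant bits suffices.
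\end{abstract}

\section{Introduction}
Let each edge of a network carry $L$ bits. In circular-shift linear network coding (LNC), an intermediate node may only rotate its incoming sequences and add them bit by bit, so it needs no extension field arithmetic. Such operations appear in rotate-and-add codes \cite{KK} and BASIC codes \cite{BASIC}, and are a special case of the permutation operations of \cite{JCE}. Tang, Sun, Li, Yang and Long \cite{Tang} formulated them within vector LNC. In their terminology, an $(L',L)$ code of degree $\delta$ has source data units of $L'$ bits, and each local encoding kernel is a sum of at most $\delta$ circular-shifts.

The main theorem of \cite{Tang} concerns a general multi-source network and a prime $L$ with primitive root $2$. It turns a scalar linear solution over $\GF(2^{L-1})$ into an $(L-1,L)$ circular-shift linear solution of degree $(L-1)/2$.

This theorem has been extended in several ways. For multicast networks, Sun \emph{et al.} \cite{Sun} obtained rate $\phi(L)/L$ for odd $L$ modulo which $2$ has large enough order, where $\phi$ is Euler's function, and deduced that rates close to $1$ are achievable. Jin \emph{et al.} \cite{Jin} worked over $\GF(p)$ with $L$ coprime to $p$, and removed the redundancy by modifying the kernels. The work closest to this paper is that of Natarajan and Joy \cite{NJ}. On general networks they take the data units from an ideal of a group algebra, and bound the degree by the covering radius of its annihilator. They also characterize solvability over such an ideal in the commutative semisimple case, which for circular-shifts means odd $L$. Recently, Chen \emph{et al.} \cite{Chen} used arbitrary divisors of $x^L-1$, including repeated factors, to build rank-metric codes, and found the largest packet size among codes that are linear over the quotient ring.

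The necessary conditions in \cite{NJ} and \cite{Chen} assume that the data units form a module over the ring of circular-shifts. The model of \cite{Tang} permits arbitrary binary matrices at sources and receivers, and an example in Section III shows that this freedom can raise the rate. Hence those conditions do not settle whether the known rates and degrees are optimal. Moreover, when $L$ is a power of two, the only root of $x^L-1$ is $1$, and lifting a solution from a finite field gives nothing unless the network is already solvable over $\GF(2)$.

We work in the full model of \cite{Tang} and obtain the following results.
\begin{itemize}
\item For all $m$, $L'$, $L$ and $\delta$, we give a necessary and sufficient condition for every network solvable over $\GF(2^m)$ to have an $(L',L)$ circular-shift linear solution of degree $\delta$ (Theorem~\ref{thm:main}). Sufficiency is the lifting argument of \cite{Tang,NJ}. The new part is the converse.
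\item We deduce a formula for the optimal guaranteed rate, the exact set of block lengths at which one redundant bit suffices, and sharp bounds on the degree (Corollary~\ref{cor:explicit}). For $m=L-1$, even one bit per data unit cannot be guaranteed unless $L$ is a prime with primitive root $2$ and $\delta\ge (L-1)/2$.
\item For every individual network and every $L$, we show that the least redundancy lies between $cB(L)$ and $B(L)+C$, where $B(L)$ counts certain roots of $x^L-1$ (Theorem~\ref{thm:individual}). The construction uses power series solutions and covers even block lengths.
\item We characterize three forms of asymptotic circular-shift solvability on general networks (Theorem~\ref{thm:three}). Powers of two turn out to be the hardest block lengths: if the rate approaches $1$ along them, then the redundancy is bounded over all $L$.
\end{itemize}

Section II sets up the model. Section III treats all networks solvable over a given field, and Section IV treats an individual network. Section V lists what remains open. The longer proofs are in the Appendix.

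\section{Preliminaries}
\subsection{Linear Network Codes}
A network is a finite directed acyclic multigraph with edge set $E$, a set $S$ of sources of in-degree zero, and a set $T$ of receivers. A source generates one data unit for each of its outgoing edges, and $\omega$ denotes the total number of these units. A receiver $t$ demands the units of a set $S_t\subseteq S$. We assume that every source is demanded by some receiver, as the other sources can be deleted. A multicast network has a single source, with maximum flow $\omega$ to each receiver.

Rings are commutative with $1\ne0$, and homomorphisms preserve $1$. A \emph{scalar linear code} over a ring $A$ assigns a local encoding kernel $k_{d,e}\in A$ to each adjacent pair $(d,e)$ of edges. The global encoding kernels $\f_e\in A^\omega$ are the unit vectors on the edges leaving $S$, and satisfy $\f_e=\sum_d \f_dk_{d,e}$ on the other edges.

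\begin{notations}
Put $\M_t=[\f_e]_{e\in\mathrm{In}(t)}$, and let $\U_t$ be the matrix whose columns are the unit vectors of the data units demanded by $t$. For $g\in A$, we call the code a \emph{$g$-solution} if there are matrices $\D_t$ over $A$ with
\begin{equation}\label{eq:g}
\M_t\D_t=g\,\U_t\qquad\text{for all }t\in T.
\end{equation}
A $1$-solution is a \emph{scalar linear solution}, and if one exists the network is \emph{solvable over} $A$. We write $\Fb$ for the algebraic closure of $\GF(2)$. For a field $K$, the symbols $K(y)$, $K[[y]]$ and $K((y))$ denote rational functions, power series and Laurent series.
\end{notations}

Equation \eqref{eq:g} is preserved by ring homomorphisms, and over a product of rings it can be solved factor by factor (cf.\ \cite{CZ}). A $g$-solution is also a $g'$-solution for each multiple $g'$ of $g$.

\subsection{Circular-shifts as Polynomials}
Identify binary sequences of length $L$ with elements of
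\[
R_L=\GF(2)[x]/(x^L-1),
\]
so that a circular-shift is multiplication by a power of $x$. The \emph{weight} $\wt(a)$ of $a\in R_L$ is its number of nonzero coefficients. Subspaces and dimensions are over $\GF(2)$ unless stated otherwise. The first lemma is a known uncertainty inequality (see, e.g., \cite{Mesh}).

\begin{lemma}\label{lem:weight}
If $0\ne a\in R_L$, then $\wt(a)\cdot\dim aR_L\ge L$.
\begin{proof}
The shifts of $a$ span $aR_L$, and their supports cover all $L$ positions. A basis chosen from these shifts covers the same positions.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:gcd}
Let $W,Z$ be subspaces of $R_L$, and let $\mathcal B\subseteq R_L$ satisfy $Wb\subseteq Z$ for all $b\in\mathcal B$. If $h$ is the greatest common divisor of $x^L-1$ and the elements of $\mathcal B$, then $\deg h\ge\dim W-\dim Z$.
\begin{proof}
Extend scalars to $\Fb$. Consider a root of $x^L-1$ that has smaller multiplicity in $h$ than in $x^L-1$. The $\Fb$-linear combinations of $\mathcal B$ that vanish there to higher order than $h$ form a proper subspace of all combinations. Since $\Fb$ is infinite, some combination $b$ avoids all these subspaces, and then $\gcd(b,x^L-1)=h$. Multiplication by $b$ on $\Fb[x]/(x^L-1)$ has a null space of dimension $\deg h$, and it maps $W\otimes\Fb$ into $Z\otimes\Fb$.
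\end{proof}
\end{lemma}

\section{Exact Connection between Scalar and Circular-shift LNC on General Networks}
We recall the definition of \cite{Tang} in polynomial form.

\begin{definition}
Let $1\le L'\le L$. An \emph{$(L',L)$ circular-shift linear code of degree $\delta$} consists of local encoding kernels in $R_L$ of weight at most $\delta$ and, at each source $s$, an arbitrary $\GF(2)$-linear map from its data units of $L'$ bits to $R_L^{|\mathrm{Out}(s)|}$. It is a \emph{solution} if each receiver recovers the units it demands by some $\GF(2)$-linear map. Its \emph{rate} is $L'/L$ and its \emph{redundancy} is $L-L'$.
\end{definition}

A solution for $L'$ gives one for every smaller value by padding with zeros. The next lemma relates solutions to \eqref{eq:g}.

\begin{lemma}\label{lem:g}
The following hold on every network.
\begin{enumerate}[a)]
\item Let $g\in\GF(2)[x]$ be nonzero with $\deg g<L$. A $g$-solution over $R_L$ gives an $(L-\deg g,L)$ circular-shift linear solution with the same kernels.
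\item The kernels of an $(L',L)$ circular-shift linear solution form a $g$-solution over $R_L$ for some $g\mid x^L-1$ with $\deg g\le\omega|T|(L-L')$.
\item If the network is solvable over the fraction field of a domain $A$, then it has a $g$-solution over $A$ for some $g\neq0$.
\end{enumerate}
\begin{proof}
a) Send each data unit as a polynomial $a$ of degree less than $L-\deg g$. A receiver that demands $a$ computes $ga$ in $R_L$ by \eqref{eq:g}. As $\deg(ga)<L$, polynomial division returns $a$.

b) The source maps are injective, so their joint image $V\subseteq R_L^\omega$ has codimension $\omega(L-L')$. Let $K_t=\{\vv\in R_L^\omega:\vv\M_t=0\}$. Decodability gives $\vv\U_t=0$ for $\vv\in K_t\cap V$. Hence the $R_L$-module $K_t\U_t$ has dimension at most $\omega(L-L')$. The minimal polynomial of $x$ on this module divides $x^L-1$ and has at most that degree. Let $g$ be the least common multiple of these polynomials over $t\in T$. Then $\vv g\U_t=0$ for all $\vv\in K_t$.

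The constant coefficient of the dot product is a nondegenerate bilinear form on $R_L^\omega$. Under it, $K_t$ is the orthogonal complement of the $R_L$-span of the columns of $\M_t$. The columns of $g\U_t$ are orthogonal to $K_t$, so they lie in that span.

c) Let $b$ be a common denominator of the kernels and the entries of all $\D_t$. Choose integers $0\le\ell(e)\le|E|$ that vanish on the edges leaving $S$ and strictly increase along adjacent pairs. Replace $k_{d,e}$ by $b^{\ell(e)-\ell(d)}k_{d,e}\in A$. This multiplies $\f_e$ by $b^{\ell(e)}$, and so gives a $b^{|E|+1}$-solution over $A$.
\end{proof}
\end{lemma}

\begin{notations}
For $1\le L'\le L$ and $\delta\ge1$, call $(L',L,\delta)$ \emph{universal for} $\GF(2^m)$ if every network that is solvable over $\GF(2^m)$ has an $(L',L)$ circular-shift linear solution of degree $\delta$.
\end{notations}

The theorem of \cite{Tang} says that $(L-1,L,\frac{L-1}2)$ is universal for $\GF(2^{L-1})$ when $L$ is a prime with primitive root $2$. Our main theorem finds all universal triples.

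\begin{theorem}\label{thm:main}
The triple $(L',L,\delta)$ is universal for $\GF(2^m)$ if and only if there are a divisor $h$ of $x^L-1$ with $\deg h\ge L'$ and a ring homomorphism
\[
\psi:\GF(2^m)\longrightarrow\GF(2)[x]/(h)
\]
such that every value of $\psi$ is the residue of an element of $R_L$ of weight at most $\delta$.
\end{theorem}

The converse cannot be proved by examining the roots of $x^L-1$ one at a time, as the following example shows.

\begin{example}
Suppose that a network is solvable over $\GF(2^m)=\GF(2)[x]/(f)$ and that its paths have at most $D$ edges. Lift the kernels to polynomials of degree less than $m$. Divide the $L$ positions into windows of length $Dm$, and place $m$ source bits at the start of each window. The content of a window never has degree above $D(m-1)$, so the windows do not interact. A receiver reduces each window modulo $f$ and applies the scalar decoder. This gives an $(m\lfloor L/(Dm)\rfloor,L)$ solution for every $L\ge Dm$, even when $\GF(2^m)$ embeds in no quotient of $R_L$.\hfill$\blacksquare$
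\end{example}

Thus the networks that prove the converse must become deeper as $L$ grows. We build them in two steps. The first removes the advantage of arbitrary source and decoding maps by composing a network with itself many times. Composition has been used to amplify other coding gaps, for instance in \cite{BKL}.

\begin{lemma}\label{lem:amplify}
Let $\N$ be a network in which each source has one outgoing edge and each receiver demands one source. For every $L$ there is a network $\N^*$ with the following properties.
\begin{enumerate}[a)]
\item $\N^*$ is solvable over every field over which $\N$ is solvable.
\item Suppose that $\N^*$ has an $(L',L)$ circular-shift linear solution of degree $\delta$. Then, for some $h\mid x^L-1$ with $\deg h\ge L'$, the network $\N$ has a scalar linear solution over $\GF(2)[x]/(h)$ whose local encoding kernels are residues of elements of weight at most $\delta$.
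\end{enumerate}
\begin{proof}
See Appendix-\ref{app:amplify}.
\end{proof}
\end{lemma}

The second step forces a copy of the field to appear among the local encoding kernels themselves. It combines a coordinatization in the manner of von Staudt (cf.\ the networks of \cite{DFZ}) with the argument of Erd\H{o}s and Hajnal \cite{EH} that shift graphs have unbounded chromatic number.

\begin{lemma}\label{lem:rigid}
For all $m\ge1$ and $Q\ge2$ there is a network $\N_{m,Q}$, of the form required in Lemma~\ref{lem:amplify} and solvable over $\GF(2^m)$, with the following property. Every scalar linear solution over a ring $A$ yields a homomorphism $\psi:\GF(2^m)\to A$. If $|A|\le Q$, then every nonzero value of $\psi$ is a local encoding kernel of that solution.
\begin{proof}
See Appendix-\ref{app:rigid}.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $h$ and $\psi$ exist. Apply $\psi$ to a scalar linear solution, and lift the kernels and decoding coefficients to elements of $R_L$ of weight at most $\delta$. Then $\M_t\D_t\equiv\U_t\pmod h$. Multiplying by $g=(x^L-1)/h$ shows that the lifted code is a $g$-solution. Lemma~\ref{lem:g}.a) gives a $(\deg h,L)$ solution of degree $\delta$.

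Conversely, let the triple be universal, and take $\N=\N_{m,Q}$ with $Q=2^L$. The network $\N^*$ is solvable over $\GF(2^m)$, so it has an $(L',L)$ solution of degree $\delta$. Lemma~\ref{lem:amplify} gives $h$ and a solution of $\N$ over $\GF(2)[x]/(h)$ whose kernels have representatives of weight at most $\delta$. This ring has at most $Q$ elements, so Lemma~\ref{lem:rigid} gives the required $\psi$.
\end{proof}

To make the criterion explicit, write $L=\mu n$, where $\mu$ is a power of two and $n$ is odd. Let $\ord(\ell)$ be the multiplicative order of $2$ modulo $\ell$, with $\ord(1)=1$, and put
\begin{equation}
J(L,m)=\mu\sum_{\ell\mid n,\ m\mid\ord(\ell)}\phi(\ell).
\end{equation}
A sum of the same shape, with an inequality on $\ord(\ell)$ in place of divisibility, gives the packet size in \cite{Chen}.

\begin{corollary}\label{cor:explicit}
Let $m\ge2$ and $L\ge2$. Universality below refers to $\GF(2^m)$.
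\begin{enumerate}[a)]
\item $(L',L,\delta)$ is universal for some $\delta$ if and only if $L'\le J(L,m)$. In that case $\delta=(n-1)/2$ suffices.
\item $(L-1,L,\delta)$ is universal for some $\delta$ if and only if $L$ is odd and $m\mid\ord(p)$ for every prime $p\mid L$.
\item If $m$ is even, every universal triple satisfies $(2\delta+1)(L-L')\ge L$. The least degree in b) is then exactly $(L-1)/2$.
\item $(L',L,1)$ is universal if and only if $2^m-1$ divides $L$ and $L'/L\le m/(2^m-1)$.
\item If $m=L-1$, then $(L',L,\delta)$ is universal if and only if $L$ is a prime with primitive root $2$, $L'\le L-1$ and $\delta\ge(L-1)/2$.
\end{enumerate}
\begin{proof}
In the necessity arguments, $h$ and $\psi$ are those of Theorem~\ref{thm:main}.

a) Let $h_0$ be the product of the irreducible factors of $x^n-1$ whose degree is divisible by $m$. A root of order $\ell$ has degree $\ord(\ell)$, so $\deg h_0^\mu=J(L,m)$. For each irreducible $f\mid h$, the map $\psi$ embeds $\GF(2^m)$ in $\GF(2)[x]/(f)$, so $m\mid\deg f$. Hence $h\mid h_0^\mu$.

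Conversely, the Chinese remainder theorem embeds $\GF(2^m)$ in $\GF(2)[x]/(h_0)$. As $m\ge2$, $h_0$ divides $1+x+\dots+x^{n-1}$. Adding this polynomial when necessary gives every residue a representative of weight at most $(n-1)/2$. Now substitute $x^\mu$ for $x$, and note that $h_0(x^\mu)=h_0^\mu$.

b) The term $\ell=1$ is absent from $J(L,m)$. Thus $J(L,m)=L-1$ exactly when $\mu=1$ and all other terms are present. Finally, $p\mid\ell$ implies $\ord(p)\mid\ord(\ell)$.

c) Take $\gamma\in\GF(2^m)$ with $\gamma^2+\gamma+1=0$, and let $a$ represent $\psi(\gamma)$ with $\wt(a)\le\delta$. Then $a^2+a+1$ has weight at most $2\delta+1$, and it is nonzero because its value at $x=1$ is $1$. It lies in $hR_L$, which has dimension $L-\deg h\le L-L'$. Apply Lemma~\ref{lem:weight}.

d) Let $\gamma$ be a primitive element with minimal polynomial $f$. If $\delta=1$, then $\psi(\gamma)$ is the residue of some $x^j$. The order $N$ of $x^j$ in $R_L$ divides $L$ and is a multiple of $2^m-1$. The residues of $1,x,\dots,x^{L/N-1}$ span $\GF(2)[x]/(h)$ over the image of $\psi$, so $\deg h\le mL/N\le mL/(2^m-1)$. Conversely, put $j=L/(2^m-1)$, $h=f(x^j)$ and $\psi(\gamma)=x^j$.

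e) If $J(L,L-1)>0$, then $L-1\le\ord(\ell)\le\phi(\ell)$ for some $\ell\mid L$. So $L$ is a prime with primitive root $2$, $h=1+x+\dots+x^{L-1}$, and $\psi$ is onto. All $2^{L-1}$ residues must have representatives of weight at most $\delta$, which forces $\delta\ge(L-1)/2$. Sufficiency follows from a).
\end{proof}
\end{corollary}

For instance, every network solvable over $\GF(16)$ has a $(24,30)$ solution of degree $7$, and some such network has no $(25,30)$ solution of any degree.

\section{Circular-shift LNC on an Individual Network}
\subsection{Redundancy at Every Block Length}
A given network may do much better than the guarantee of Section III. Fix a network, and let $r(L)$ be the least redundancy of its circular-shift linear solutions of block length $L$, with $r(L)=L$ if there is none. Call $\alpha\in\Fb$ \emph{bad} if the network is not solvable over $\GF(2)(\alpha)((y))$. Let $B(L)$ be the number of bad roots of $x^L-1$, counted with multiplicity.

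\begin{theorem}\label{thm:individual}
For every network there are constants $c>0$ and $C$ such that
\begin{equation}\label{eq:two}
cB(L)\le r(L)\le B(L)+C\qquad\text{for all }L\ge1.
\end{equation}
When $L>B(L)+C$, the upper bound is achieved with degree $\lfloor L/2\rfloor$.
\begin{proof}
By Lemma~\ref{lem:g}, it is enough to decide to what order $g$ must vanish at each root of $x^L-1$ in a $g$-solution. The roots that are not bad cost a bounded amount in total, and each bad root costs a fixed fraction of its multiplicity. The details are in Appendix-\ref{app:individual}.
\end{proof}
\end{theorem}

One might hope that $r(L)=B(L)+O(1)$ for every network, but this is false. The field $\GF(2)((y))$ does not contain $\GF(4)$, so $\N_{2,2}$ has $B(L)=L$ whenever $L$ is a power of two. Yet the example in Section III gives $r(L)\le(1-1/D)L+2$.

\subsection{Asymptotic Solvability}
\begin{theorem}\label{thm:three}
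For every network, the three statements within each of a), b) and c) are equivalent.
\begin{enumerate}[a)]
\item (i) The network is solvable over $\GF(2^m)$ for some $m$.\\
(ii) $r(L)\le1$ for infinitely many primes $L$.\\
(iii) $\inf_L r(L)/L=0$.
\item (i) The network is solvable over $\GF(2)((y))$.\\
(ii) $r(L)$ is bounded over all $L$.\\
(iii) $\inf_j r(2^j)/2^j=0$.
\item (i) The network is solvable over $\GF(2)(y)$.\\
(ii) For some $\delta$ and $C$, there is an $(L-C,L)$ solution of degree $\delta$ for every $L>C$.\\
(iii) For some $\delta$, there are solutions of degree $\delta$ with rates arbitrarily close to $1$.
\end{enumerate}
\begin{proof}
In each part, (ii) clearly implies (iii).

a) Assume (i), with $m>6$ after enlarging the field. By Zsigmondy's theorem \cite{Zs}, every integer greater than $6$ equals $\ord(p)$ for some prime $p$. So infinitely many primes have $m\mid\ord(p)$, and Corollary~\ref{cor:explicit}.b) gives (ii). If (i) fails, then \eqref{eq:g} with $g=1$ has no solution over $\Fb$. By the Nullstellensatz it has none over any field of characteristic $2$. Then $B(L)=L$, and \eqref{eq:two} excludes (iii).

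b) If (i) holds, then $B(L)=0$ for all $L$. Otherwise $B(2^j)=2^j$ for all $j$. Apply \eqref{eq:two}.

c) Assume (i). Lemma~\ref{lem:g}.c) gives a $g$-solution over $\GF(2)[x]$ with $g\ne0$. Reducing it modulo $x^L-1$ does not increase weights, so Lemma~\ref{lem:g}.a) gives (ii). That (iii) implies (i) is proved in Appendix-\ref{app:bounded}.
\end{proof}
\end{theorem}

A multicast network is solvable over every infinite field \cite{KM}, so it satisfies all nine statements. The code in c) is then a convolutional network code (see, e.g., \cite{EF}) with a tail of zeros.

The constant $C$ has to depend on the network, even for multicast. Consider the $(N,2)$-Combination Network, in which $\omega=2$ and each pair of $N$ middle edges feeds a receiver. Let $N>4^j$, and let $L\ge j$ be a power of two. Two middle edges have global encoding kernels that agree modulo $(x+1)^j$. They induce the same map from $(x+1)^{L-j}R_L^2$ to $(x+1)^{L-j}R_L$, and its null space has dimension at least $j$. The image of the source map must meet this null space trivially, so $r(L)\ge j/2$.

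\section{Concluding Remarks}
Theorem~\ref{thm:main} gives the exact range of rates, block lengths and degrees for which scalar solvability over $\GF(2^m)$ implies circular-shift solvability on all networks. Theorems~\ref{thm:individual} and~\ref{thm:three} describe the behavior of each fixed network as $L$ varies.

Three questions are not settled here. We have not determined the exact value of $r(L)$ for an individual network. For odd $m\ge3$, Theorem~\ref{thm:main} reduces the least degree in Corollary~\ref{cor:explicit}.b) to a finite search, but we have no closed formula for it. Finally, the networks in our converse are very large and have many sources, so the exact analogue of Theorem~\ref{thm:main} for multicast networks remains open.

\appendix
\subsection{Proof of Lemma~\ref{lem:amplify}}\label{app:amplify}
Number the sources of $\N$ from $1$ to $\omega$, and let receiver $t$ demand source $i(t)$. Let $\theta$ be the number of ordered pairs of subspaces of $R_L$.

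\emph{Construction.} A \emph{port} is a designated node with exactly one incoming edge. It is labelled by a source, and it has an edge to a receiver of its own, which has no other input and demands that source. The network $\mathcal H_0$ consists of a source, a port fed and labelled by it, and the receiver of that port.

To form $\mathcal H_{\ell+1}$, take $\omega2^\theta$ disjoint copies of $\mathcal H_\ell$, keeping all their ports and receivers. For every tuple $(p_1,\dots,p_\omega)$ of ports from pairwise different copies, add a \emph{cell}. This is a new copy of $\N$ whose $i$th source is identified with $p_i$. Each receiver $t$ of the cell becomes an ordinary node, with an edge to a new port $p'_t$ that has the same label as $p_{i(t)}$. We call the $p_i$ the inputs and the $p'_t$ the outputs of the cell. Put $\N^*=\mathcal H_\theta$.

Given a scalar linear solution of $\N$, use it and its decoders in every cell, and let the ports forward what they receive. Each port then receives the data unit of its label. This proves a).

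For b), fix an $(L',L)$ solution of degree $\delta$ of $\N^*$.

\emph{Step 1: states.} The sequence $X_s$ sent by source $s$ ranges over a subspace $V_s\subseteq R_L$ of dimension $L'$, independently of the other sources. A port with label $s_0$ receives $\sum_sX_sa_s$ for some $a_s\in R_L$. Define its \emph{state} to be the pair $(W,Z)$, where
\[
W=\sum_sV_sa_s,\qquad Z=\sum_{s\ne s_0}V_sa_s.
\]
Its receiver decodes $X_{s_0}$, so $X_{s_0}a_{s_0}\in Z$ only for $X_{s_0}=0$. Hence $\dim W/Z=L'$.

Consider a cell whose inputs all have state $(W,Z)$. Let $P_{it}\in R_L$ be the transfer coefficient from the edge entering $p_i$ to the edge entering $p'_t$. The inputs depend on disjoint sets of sources, so the state $(W_t,Z_t)$ of $p'_t$ satisfies
\begin{equation}\label{eq:state}
Z_t=ZP_{i(t)t}+\sum_{i\ne i(t)}WP_{it},\qquad W_t=Z_t+WP_{i(t)t}.
\end{equation}
Thus multiplication by $P_{i(t)t}$ maps $W$ into $W_t$ and $Z$ into $Z_t$. The induced map $W/Z\to W_t/Z_t$ is onto, and it is bijective because both spaces have dimension $L'$.

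\emph{Step 2: a closed set of states.} Call a nonempty set $\Sigma$ of states \emph{closed} if, for each $\sigma\in\Sigma$, some cell has all its inputs in state $\sigma$ and all its output states in $\Sigma$. Suppose that there is no closed set. We show by induction that the ports of every copy of $\mathcal H_\ell$ in the construction have at least $\ell+1$ different states.

This is clear for $\ell=0$. In a copy of $\mathcal H_{\ell+1}$, some $\omega$ of the copies of $\mathcal H_\ell$ have the same set $\Sigma$ of states, and $|\Sigma|\ge\ell+1$. For each $\sigma\in\Sigma$, choose a port in state $\sigma$ from each of these copies, and consider the cell on those ports. As $\Sigma$ is not closed, one of these cells has an output state outside $\Sigma$. This completes the induction.

For $\ell=\theta$ we obtain more than $\theta$ states, which is impossible. So a closed set $\Sigma$ exists.

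\emph{Step 3: returning to a state.} For each $\sigma\in\Sigma$, fix a cell as in the definition of a closed set. For each $t$, draw an arc from $\sigma$ to the state of the output $p'_t$, and mark it with the coefficient $P_{i(t)t}$ of that cell. Choose $\sigma=(W,Z)$ in a strongly connected component that no arc leaves. From now on, $P_{it}$ refers to the cell fixed for $\sigma$.

For each $t$ there is a walk from $(W_t,Z_t)$ back to $(W,Z)$. Let $\pi_t$ be the product of its marks, with $\pi_t=1$ for the empty walk. By Step 1, multiplication by $\pi_t$ maps $W_t$ into $W$ and $Z_t$ into $Z$, and is bijective on the quotients. Therefore $P_{i(t)t}\pi_t$ induces an automorphism of the finite space $W/Z$. Choose $N\ge1$ such that the $N$th powers of all these automorphisms are the identity. By this choice and \eqref{eq:state}, every element of
\[
\mathcal B=\{(P_{i(t)t}\pi_t)^N-1: t\in T\}\cup\{P_{it}\pi_t:t\in T,\ i\ne i(t)\}
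\]
maps $W$ into $Z$, where $T$ is the set of receivers of $\N$. By Lemma~\ref{lem:gcd}, some $h\mid x^L-1$ with $\deg h\ge L'$ divides all elements of $\mathcal B$.

\emph{Step 4: reduction modulo $h$.} Modulo $h$, the first part of $\mathcal B$ shows that $P_{i(t)t}$ and $\pi_t$ are units. The second part then shows that $P_{it}=0$ for $i\ne i(t)$.

Write $P_{it}=b_iP'_{it}$, where $b_i$ is the local encoding kernel at $p_i$ for the edge entering the cell, and $P'_{it}$ is the transfer coefficient from that edge onward. Every $i$ equals $i(t)$ for some $t$, so every $b_i$ is a unit modulo $h$. Hence, modulo $h$, $P'_{it}$ is a unit for $i=i(t)$ and is zero otherwise. So the kernels inside the cell reduce to a scalar linear solution of $\N$ over $\GF(2)[x]/(h)$. They have weight at most $\delta$.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
Put $F=\GF(2^m)$, $\nu=2^Q+1$ and $I=\{(a,i,j):a\in F^\times,\ 1\le i<j\le\nu\}$. Let $*$ be one further index. Write $\e_p$ for the unit vectors indexed by $I\cup\{*\}$, and regard $F^I$ as the set of vectors with zero $*$-coordinate. Define recursively
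\begin{equation}\label{eq:y}
\y_{a,i,j}=\e_{(a,i,j)}+a\sum_{l<i}\y_{a,l,i}.
\end{equation}
The recursion is triangular, so these vectors form a basis of $F^I$. Let $Y_{a,j}$ consist of the $\nu-1$ vectors $\y_{a,i,j}$ with $i<j$ and $\y_{a,j,l}$ with $l>j$.

\emph{Construction.} For each $p\in I\cup\{*\}$ there is a source $s_p$ with one edge to a relay $r_p$. The rest of the network has four parts.
\begin{enumerate}[1)]
\item For each one-dimensional subspace $\langle\uu\rangle$ of $F^{I\cup\{*\}}$ there is an edge, also denoted $\langle\uu\rangle$, between two new nodes. Its tail has an edge from $r_p$ for each $p$ in the support of $\uu$. A receiver \emph{sees} $\langle\uu\rangle$ if it has an edge from the head of $\langle\uu\rangle$.
\item For each set of such subspaces and each $\e_p$ in their sum, there is a receiver that sees exactly these edges and demands $s_p$.
\item For each $a\in F^\times$ there are nodes $v_{a,1},\dots,v_{a,\nu}$. For $i<j$ there are edges $r_{(a,i,j)}\to v_{a,i}$ and $v_{a,i}\to v_{a,j}$. Each of these nodes has $\nu-1$ incoming edges.
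\item For all $a$, $j$ and $\y\in Y_{a,j}$, there is a receiver that has $\nu-1$ parallel edges from $v_{a,j}$, sees $\langle\y+\e_*\rangle$, and demands $s_*$.
\end{enumerate}
Over $F$, let $\langle\uu\rangle$ carry $\uu$, let $v_{a,i}\to v_{a,j}$ carry $\y_{a,i,j}$, and let $v_{a,j}$ forward all its inputs to the receivers in 4). These inputs span $Y_{a,j}$ by \eqref{eq:y}, so this is a solution.

Now fix a scalar linear solution over $A$, and let $\f_\uu$ be the global encoding kernel of $\langle\uu\rangle$.

\emph{Step 1: linear dependence is preserved.} By construction, $\f_\uu$ vanishes outside the support of $\uu$. For $p$ in that support, some receiver demands $s_p$ and sees only $\langle\uu\rangle$ and the $\langle\e_q\rangle$ with $q\ne p$. So the coordinate $\f_\uu(p)$ is a unit.

Let $0\neq\uu\in F^I$, and let $\tilde\f_\uu$ be $\f_{\uu+\e_*}$ with its $*$-coordinate set to zero. Suppose that a receiver demands $s_*$, sees $\langle\uu+\e_*\rangle$, and has all its other global encoding kernels in a submodule $H\subseteq A^I$. Then $\e_*\in\beta\f_{\uu+\e_*}+H$ for some $\beta\in A$. The $*$-coordinate shows that $\beta$ is a unit, so $\tilde\f_\uu\in H$. The receiver that sees $\langle\uu+\e_*\rangle$ and $\langle\uu\rangle$ thus shows that $\tilde\f_\uu$ is a multiple of $\f_\uu$. The multiplier is a unit, since both vectors have unit coordinates on the support of $\uu$. Therefore, for any receiver and submodule $H$ as above,
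\begin{equation}\label{eq:marker}
\f_\uu\in H.
\end{equation}
Applying this to the receivers in 2) gives, for nonzero vectors of $F^I$,
\begin{equation}\label{eq:span}
\uu\in\sum_lF\uu_l\quad\Longrightarrow\quad\f_\uu\in\sum_lA\f_{\uu_l}.
\end{equation}

\emph{Step 2: the homomorphism.} Rescale the coordinates of $A^I$ by units so that $\f_\uu$ is the all-one vector when $\uu$ is the all-one vector of $F^I$. This changes no linear relation among global encoding kernels.

Let $p\ne q$ lie in the support of $\uu\in F^I$. The vector $u_p\e_p+u_q\e_q$ is spanned by $\uu$ and the unit vectors of $F^I$ other than $\e_p,\e_q$. By \eqref{eq:span}, the ratio $\f_\uu(p)/\f_\uu(q)$ therefore depends only on $p$, $q$ and $u_p/u_q$. Call it $\rho_{pq}(u_p/u_q)$. Then $\rho_{pq}(1)=1$, and
\[
\rho_{pq}(a)\rho_{ql}(b)=\rho_{pl}(ab)\qquad\text{for distinct }p,q,l.
\]
Setting $b=1$ gives $\rho_{pq}=\rho_{pl}$, and setting $a=1$ gives $\rho_{ql}=\rho_{pl}$. Since $|I|\ge3$, all the $\rho_{pq}$ equal one multiplicative map $\psi$. Put $\psi(0)=0$, and apply $\psi$ to vectors coordinatewise. Then $\f_\uu$ is a unit multiple of $\psi(\uu)$ for every nonzero $\uu\in F^I$.

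On three coordinates we have $(1,a+b,1)=(1,a,0)+(0,b,1)$. By \eqref{eq:span}, $(1,\psi(a+b),1)$ is a combination of $(1,\psi(a),0)$ and $(0,\psi(b),1)$. Both coefficients must be $1$, so $\psi$ is additive. Hence $\psi$ is a ring homomorphism.

\emph{Step 3: the values of $\psi$ are kernels.} Assume $|A|\le Q$. The vectors $\psi(\y_{a,i,j})$ form a basis of $A^I$, because $\psi$ maps invertible matrices to invertible matrices. Fix $a\in F^\times$ and omit it from the subscripts.

Let $H_j\subseteq A^I$ be spanned by the $\nu-1$ global encoding kernels entering $v_j$. By \eqref{eq:marker} and the receivers in 4), $H_j$ contains $\psi(Y_j)$. As $|H_j|\le|A|^{\nu-1}$, it equals the span of $\psi(Y_j)$, and the kernels entering $v_j$ are linearly independent.

The global encoding kernel of $v_i\to v_j$ lies in $H_i\cap H_j=A\psi(\y_{i,j})$. Write it as $c_{ij}\psi(\y_{i,j})$. By linear independence, $c_{ij}$ is not a zero divisor, so it is a unit of the finite ring $A$. By \eqref{eq:y},
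\[
c_{ij}\psi(\y_{i,j})=c_{ij}\e_{(i,j)}+\sum_{l<i}c_{ij}\psi(a)\psi(\y_{l,i}).
\]
The vectors $\psi(\y_{l,i})$ with $l<i$ and $\e_{(i,j')}$ with $j'>i$ form a basis of $H_i$, and each edge entering $v_i$ carries a multiple of the corresponding basis vector. Comparing coefficients shows that the local encoding kernel from $v_l\to v_i$ to $v_i\to v_j$ equals
\begin{equation}\label{eq:kernel}
\psi(a)\,c_{ij}/c_{li}.
\end{equation}

Let $C_i=\{c_{ij}:j>i\}\subseteq A$. Since $\nu>2^{|A|}$, there are $l<i$ with $C_l=C_i$. Then $c_{li}\in C_i$, so $c_{li}=c_{ij}$ for some $j>i$. For this triple, \eqref{eq:kernel} equals $\psi(a)$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:individual}}\label{app:individual}
We use two classical results.
\begin{itemize}
\item \emph{Lang--Weil} \cite{LW}. A nonempty, absolutely irreducible, quasi-projective variety over a finite field has a point over every sufficiently large finite extension of that field.
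\item \emph{Greenberg} \cite[Theorem 1]{Gr}. Let $K$ be a field. For a finite system of polynomial equations over $K[[y]]$ there are integers $N_0,a\ge1$ and $b\ge0$ such that, for $N\ge N_0$, every solution modulo $y^N$ is congruent modulo $y^{\lfloor N/a\rfloor-b}$ to an exact solution over $K[[y]]$.
\end{itemize}

\emph{Step 1: from Laurent series to finite fields.} We claim that there are positive integers $m_0,m_1$, depending only on the network, with the following property.
\begin{quote}
$(\ast)$ If $K$ is a subfield of $\Fb$ and the network is solvable over $K((y))$, then it is solvable over every $\GF(2^m)$ with $m>m_1$ that contains $K\cap\GF(2^{m_0})$.
\end{quote}

Let $X$ be the algebraic set over $\Fb$ defined by $\M_t\D_t=\U_t$, $t\in T$, with the kernels and decoding coefficients as unknowns. These equations have coefficients in $\GF(2)$. From each irreducible component of $X$, remove the points that lie on another component. Repeat this on the set of removed points, which is closed, Galois-stable and of smaller dimension. The result is a finite partition of $X$ into irreducible locally closed pieces, which are permuted by the automorphisms of $\Fb$. Choose $m_0$ so that all pieces are defined over $\GF(2^{m_0})$.

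A solution over $K((y))$ is a point with coordinates in $\Fb((y))$, and it lies on exactly one piece. The automorphisms of $\Fb$ over $K$, acting on coefficients, fix this point and hence preserve its piece. So this piece is defined over $K\cap\GF(2^{m_0})$. There are finitely many pieces, and the Lang--Weil theorem gives $m_1$.

\emph{Step 2: upper bound.} Write $L=\mu n$ as before. By the Chinese remainder theorem, $R_L$ is the product of the rings $\GF(2)[x]/(f^\mu)$ over the irreducible factors $f$ of $x^n-1$. If $\alpha$ is a root of $f$, then $x\mapsto\alpha+y$ gives
\begin{equation}\label{eq:local}
\GF(2)[x]/(f^\mu)\cong\GF(2)(\alpha)[y]/(y^\mu).
\end{equation}
Indeed, $\alpha$ is a simple root of $f$, so this map is well defined and injective, and both sides have the same size.

By Lemma~\ref{lem:g}.c), there is an integer $\lambda$ such that the network has a $y^\lambda$-solution over $\GF(2^m)[[y]]$ whenever $m\le m_1$ and it is solvable over $\GF(2^m)((y))$. Put
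\[
j_f=\begin{cases}
\mu&\text{if $\alpha$ is bad},\\
0&\text{if $\alpha$ is not bad and $\deg f>m_1$},\\
\min(\lambda,\mu)&\text{otherwise}.
\end{cases}
\]
The network has a $y^{j_f}$-solution over the ring \eqref{eq:local}. In the first case this is trivial because $y^\mu=0$. In the second it follows from $(\ast)$ with $K=\GF(2)(\alpha)$, and in the third it follows by truncation.

The polynomial $g=\prod_ff^{j_f}$ maps to a multiple of $y^{j_f}$ in \eqref{eq:local}, so the network has a $g$-solution over $R_L$. Fewer than $2^{m_1+1}$ elements of $\Fb$ have degree at most $m_1$. Hence $\deg g\le B(L)+\lambda2^{m_1+1}$.

Now add $1+x+\dots+x^{L-1}$ to every kernel of weight above $L/2$. This element is annihilated by $x+1$, so $(x+1)\M_t$ does not change. The new code is an $(x+1)g$-solution whose kernels have weight at most $\lfloor L/2\rfloor$. Put $C=\lambda2^{m_1+1}+1$. If $L>B(L)+C$, Lemma~\ref{lem:g}.a) gives the required solution. Otherwise the upper bound is trivial.

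\emph{Step 3: finitely many fields contain all bad elements.} We show that every bad $\alpha$ lies in a field $K$, taken from a fixed finite list, such that the network is not solvable over $K((y))$. Let $\alpha$ have degree $m$. If $m\le m_1$, take $K=\GF(2^m)$.

Otherwise, let $K$ be the union of all $\GF(2^{m'})$ with $\gcd(m',m_0)=\gcd(m,m_0)$. The set of these $m'$ is closed under least common multiples, so $K$ is a field. It depends only on $\gcd(m,m_0)$, and $K\cap\GF(2^{m_0})\subseteq\GF(2^m)$. By $(\ast)$, a solution over $K((y))$ would give one over $\GF(2^m)$, which is impossible as $\alpha$ is bad.

\emph{Step 4: lower bound.} We shall take $c\le1$, so we may assume $r(L)<L$. Lemma~\ref{lem:g}.b) gives a $g$-solution over $R_L$ with $g\mid x^L-1$ and $\deg g\le\omega|T|r(L)$. Let $\alpha$ be a bad root of $x^L-1$, let $j$ be its multiplicity in $g$, and take $K$ from Step 3. We have $j\ge1$, since otherwise evaluation at $\alpha$ would give a solution over $\GF(2)(\alpha)$.

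Consider the system $\M_t\D_t=z\U_t$, $t\in T$, over $K[[y]]$, with $z$ as one more unknown. Every exact solution has $z=0$, because the network is not solvable over $K((y))$. Substituting $x=\alpha+y$ in the $g$-solution solves the system modulo $y^\mu$, with $z=g(\alpha+y)$ of order $j$. By Greenberg's theorem,
\[
j\ge\lfloor\mu/a\rfloor-b\qquad\text{if }\mu\ge N_0.
\]
Together with $j\ge1$, this gives $j\ge c'\mu$ for some $0<c'\le1$. As the list of fields is finite, $c'$ can be chosen to depend only on the network. Summing over the distinct bad roots gives
\[
c'B(L)\le\deg g\le\omega|T|\,r(L).\tag*{$\blacksquare$}
\]

\subsection{Completion of the Proof of Theorem~\ref{thm:three}}\label{app:bounded}
Take $(L_i',L_i)$ solutions of degree $\delta$ with $L'_i/L_i\to1$. Passing to a subsequence, assume that the weight of the kernel of each adjacent pair does not depend on $i$. Let $N$ be the sum of these weights. Listing the exponents of the $N$ monomials of the $i$th code defines a homomorphism $\pi_i:\mathbb Z^N\to\mathbb Z/L_i\mathbb Z$.

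By a diagonal argument, we may also assume that for each $w\in\mathbb Z^N$, either $\pi_i(w)=0$ for all large $i$, or $\pi_i(w)\ne0$ for all large $i$. The elements of the first kind form a subgroup, which is finitely generated. Let $\Gamma$ be the quotient by it. For large $i$, the map $\pi_i$ factors through $\Gamma$, and it is eventually injective on any fixed finite subset of $\Gamma$. It induces a ring homomorphism $\pi_i:\GF(2)[\Gamma]\to R_{L_i}$. Replacing the $N$ monomials by the corresponding generators of $\Gamma$ gives one code over $\GF(2)[\Gamma]$ whose image under $\pi_i$ is the $i$th code. Let $\M_t$ refer to this code.

Write $\Gamma=\Gamma_0\times\mathbb Z^\rho$ with $\Gamma_0$ finite. Let
\[
\Lambda=\GF(2)[\mathbb Z^\rho]=\GF(2)[z_1^{\pm1},\dots,z_\rho^{\pm1}],
\]
and let $\varepsilon:\GF(2)[\Gamma]\to\Lambda$ fix $\Lambda$ and send $\Gamma_0$ to $1$. We claim that the image of the code under $\varepsilon$ is a solution over the fraction field of $\Lambda$.

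Suppose not. By linear algebra and clearing of denominators, there are a receiver $t$ and a row vector $\vv\in\Lambda^\omega$ with $\vv\,\varepsilon(\M_t)=0$ and $\vv\U_t\ne0$. Let $\tau\in\GF(2)[\Gamma]$ be the sum of the elements of $\Gamma_0$. Then $\tau a=\tau\varepsilon(a)$ for all $a$, so $\tau\vv\M_t=0$. On the other hand, $\tau\vv\U_t$ has a nonzero entry $b$, because $\Gamma_0$ is a basis of $\GF(2)[\Gamma]$ over $\Lambda$. For large $i$, the element $\pi_i(b)$ is nonzero and has a weight $w_0$ that does not depend on $i$.

By Lemma~\ref{lem:g}.b), the $i$th code is a $g_i$-solution with $g_i\mid x^{L_i}-1$ and $\deg g_i\le\omega|T|(L_i-L'_i)$. Multiplying \eqref{eq:g} on the left by $\pi_i(\tau\vv)$ gives $g_i\pi_i(b)=0$. The annihilator of $g_i$ in $R_{L_i}$ has dimension $\deg g_i$, so Lemma~\ref{lem:weight} yields
\[
L_i\le w_0\deg g_i\le w_0\,\omega|T|(L_i-L'_i).
\]
This contradicts $L'_i/L_i\to1$, and the claim follows.

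The network is thus solvable over $\GF(2)(z_1,\dots,z_\rho)$. Since $\GF(2)(y)$ is infinite, the $z_j$ can be given values in $\GF(2)(y)$ at which no denominator of this solution vanishes. This gives a solution over $\GF(2)(y)$.\hfill$\blacksquare$

\end{document}
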